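\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\proof}{\noindent\textbf{Proof:}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Condensation of type III produced by disorder\\ in an interacting Bose gas}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
In the perfect Bose gas a random potential can create a generalized condensate in which no kinetic
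energy state is macroscopically occupied. We prove that this also happens for a fixed short-range
repulsion, in the ordinary thermodynamic limit along cubes. We study the ground state of the
three-dimensional Bose-Hubbard model in a random potential which is constant on parallel planes and
independent from plane to plane. If the potential is unbounded below, then for all values of the
hopping, the repulsion and the chemical potential there is generalized condensation, off-diagonal
long-range order and spontaneous breaking of the gauge symmetry. Under an explicit condition on the
upper tail of the potential, the largest eigenvalue of the one-particle density matrix is
nevertheless smaller than the volume by a power. The condensate is then of type III, and symmetry
breaking occurs without the macroscopic occupation of any one-particle state.
\end{abstract}

\textbf{AMS:} 82B10, 82B44, 81V70

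\section{Introduction}

Disorder favours Bose-Einstein condensation (BEC) in the perfect gas. This was discovered by Kac and
Luttinger \cite{KL} and established for a wide class of random potentials in \cite{LPZ}. What one
obtains directly is \emph{generalized} condensation \cite{G}: a positive fraction of the particles
lies in an arbitrarily thin band of low energy states. In the terminology of van den Berg, Lewis and
Pul\'e \cite{BLP}, such a condensate is of type I, II or III according as finitely many, infinitely
many or none of these states are macroscopically occupied. Jaeck, Pul\'e and Zagrebnov proved that the
condensate created by disorder is also a generalized condensate in the kinetic energy states
\cite{JPZ1}, and that in these states it is of type III, however weak the disorder \cite{JPZ2}. Their
results cover the perfect and the mean-field gas. They depend on the fact that the Hamiltonian
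commutes with the occupation numbers of the localized one-particle eigenstates. For the perfect gas
among hard Poisson obstacles, Sznitman \cite{Sz} showed that the condensate occupies the lowest of
these eigenstates.

A short-range repulsion removes this structure. A localized state can then no longer hold a positive
fraction of the particles \cite{KP}. Moreover, the exchange energy penalizes a condensate which is
shared between several modes \cite{N}, so that one may suspect type III to be a feature of idealized
models. It does occur for special interactions which are diagonal in the occupation numbers \cite{MV}.
Recently Boccato, Kerner, Pechmann and Spitzer \cite{BKPS} obtained it, in the one-particle eigenstates
of the Kac-Luttinger model, for a pair interaction which is scaled with the number of particles.

Two questions thus arise for a gas with a \emph{fixed} local repulsion in a sequence of \emph{cubes}.
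The first is whether a stationary random potential can produce a condensate of type III. The second
concerns the foundations of Bogoliubov's theory. It is known that BEC implies the spontaneous breaking
of the gauge symmetry, in the sense of quasi-averages \cite{LSY,Su}. The converse is left open in
\cite{LSY}, and one may ask whether it holds for every such gas.

We answer the first question in the affirmative and the second in the negative. The model is the
nearest-neighbour Bose-Hubbard Hamiltonian \cite{FWGF} on $\ZZ^3$ at zero temperature, in a layered
random potential. A Gaussian potential of any variance gives generalized condensation and symmetry
breaking at \emph{all} values of the parameters, including those for which the gas without disorder is
a Mott insulator. For small hopping, or for a low chemical potential, no one-particle state at all is
macroscopically occupied. For potentials with a heavy upper tail the same is true at all values of the
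parameters and for any strength of the disorder. For suitable bounded potentials, raising the chemical
potential turns a condensate of type III into an ordinary one.

Three effects are responsible. First, a layer in which the potential is very low carries a
two-dimensional condensate. Secondly, two such condensates lock their phases across any fixed
thickness of insulating material when the volume tends to infinity. Thirdly, a cube of side $L$
contains barriers whose thickness is of order $\log L$, and across these the locking fails. That planar
defects can produce order without a transverse stiffness has been argued in the physics literature
\cite{V,MGNTV,PRD}.

The first effect is a statement of BEC in the thermodynamic limit for a system without reflection
positivity. Theorems of this kind were recently proved for the dilute homogeneous gas in \cite{OA}. As
there, we modify Feynman-Kac trajectories locally, and we bound the probability of unsuitable regions by
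energy comparisons. In place of the second moment estimate over random paths used in \cite{OA}, we turn
the integer currents into real ones and translate them by a flow of finite energy. The flow is made to
avoid the unsuitable regions by contracting each of them to a point. The picture of dilute defects in
an ordered medium comes from the work on the classical plane rotator \cite{FS,KK}, and the use of two
opposite translations comes from \cite{Pf}. The third effect is proved by an averaging argument in the
spirit of Wegner \cite{W}, combined with a moment inequality of the kind used in \cite{PS}.

The layered geometry is essential for our argument. We make no claim about isotropic disorder, about
translation invariant Hamiltonians, or about positive temperatures.

The paper is organized as follows. Section \ref{S2} defines the model and states the theorem. In
Section \ref{S3} we reduce it to two conditions: the coherence of deep layers, and the localization of
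the particle number in slabs. The first is proved in Section \ref{S4} and the second in Section
\ref{S5}.

\section{Notation and models}\label{S2}

Let $\Lambda:=(\ZZ/L\ZZ)^3$ and $V:=L^3$. Coordinates are represented in $(-L/2,L/2]$, and $|x-y|$ is the
Euclidean distance on the torus. The \emph{layer} $i$ is the set $\{x:x_1=i\}$. On the boson Fock
space, identified with $\ell^2$ of the configurations $n=(n_x)\in\{0,1,2,\dots\}^\Lambda$, we consider
$H:=H_0-T$, where
\begin{align}
H_0&:=\sum_x\Big(\frac U2\,n_x(n_x-1)-h_xn_x\Big),\qquad h_x:=\mu-v_{x_1},\\
T&:=t\sum_{\{x,y\}:\,|x-y|=1}(a_x^*a_y+a_y^*a_x)+\eta\sum_x(a_x+a_x^*).
\end{align}
Here $t>0$, $U>0$ and $\mu\in\RR$ do not depend on $L$. The physical Hamiltonian has $\eta=0$, and the
values $0<\eta\leqslant1$ serve to define quasi-averages. The random variables $v_i$, $i\in\ZZ$, are
independent and identically distributed. We assume that they have a bounded density and that all
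moments of their negative part are finite.

Let $E$ be the lowest eigenvalue of $H$. The matrix elements $T(n,n')$ are non-negative, so the
Perron-Frobenius theorem applies. For $\eta>0$ the normalized ground state $\Psi$ is unique and strictly
positive. For $\eta=0$ we take the ground state with the smallest particle number $N$, which is strictly
positive on the configurations with $N$ particles. In both cases $\Psi$ is invariant under translations
parallel to the layers. For $\eta>0$ its $N$-particle component decays faster than any power of $N$,
because $H_0$ grows like $N^2$, whereas $T$ is of order $N$ and changes $N$ by at most one. This
justifies the commutator calculations below.

We write $\langle-\rangle$ for the expectation in $\Psi$, and we put
\begin{equation*}
\gamma(x,y):=\langle a_x^*a_y\rangle\geqslant0,\qquad \rho_x:=\gamma(x,x),\qquad
\nu(q):=\frac1V\sum_{x,y}e^{iq\cdot(x-y)}\gamma(x,y).
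\end{equation*}
Thus $\nu(q)$ is the occupation number of the kinetic energy state with momentum $q\in(-\pi,\pi]^3$.
The operator norm $\|\gamma\|$ is the largest occupation number of any one-particle state. There is
\emph{generalized condensation} if, at $\eta=0$,
\begin{equation}\label{gBEC}
\lim_{\delta\downarrow0}\ \liminf_{L\to\infty}\ \frac1V\sum_{|q|\leqslant\delta}\nu(q)>0.
\end{equation}
We say that it is of \emph{type III} if in addition $\|\gamma\|/V\to0$. This excludes the macroscopic
occupation of plane waves, of the random eigenstates, and of every other state. The gauge symmetry is
\emph{spontaneously broken} if
\begin{equation}\label{SSB}
\liminf_{\eta\downarrow0}\ \liminf_{L\to\infty}\ \frac1V\sum_x\langle a_x\rangle>0.
\end{equation}
The frequency of barriers is measured by the exponent
\begin{equation}
\zeta:=\inf_{\kappa>0}\ \frac1\kappa\,\log\frac1{\PP(v_0\geqslant\mu+4t+2t\cosh\kappa)}\,.
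\end{equation}

\begin{theorem}\label{main}
There is $h_*=h_*(t,U)<\infty$ such that the following statements hold almost surely.
\begin{enumerate}
\item[(a)] Suppose that $\PP(v_0\leqslant\mu-h_*)>0$. Then (\ref{gBEC}) and (\ref{SSB}) hold. At $\eta=0$
there is a set of layers of positive density such that
$\liminf_{L\to\infty}\gamma(x,y)\geqslant10^{-4}$ for all $x,y\in\ZZ^3$ belonging to these layers.
Moreover, $\liminf_{L\to\infty}\|\gamma\|/L^2>0$.
\item[(b)] Suppose that $\zeta<1/7$. Then, at $\eta=0$,
\begin{equation}\label{norm}
\limsup_{L\to\infty}\frac{\log(1+\|\gamma\|)}{\log L}\leqslant3-\frac{1-7\zeta}{1+4\zeta}<3.
\end{equation}
\item[(c)] Suppose that $|v_0|\leqslant\Delta$ and $\mu\geqslant3\Delta+h_*$. Then, at $\eta=0$,
$\liminf_{L\to\infty}\nu(0)/V>0$.
\end{enumerate}
In particular, if the hypotheses of (a) and (b) are both satisfied, the gauge symmetry is spontaneously
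broken and there is generalized condensation of type III.
\end{theorem}

The exponent in (\ref{norm}) tends to $2$ as $\zeta\to0$, which matches the lower bound in (a). We give
three examples.
\begin{enumerate}
\item Let $v_0$ be a centred Gaussian variable of any positive variance. Then (a) applies for all
$t,U,\mu$. For given $U$ and $\mu$, (b) applies when $t$ is small (choose $2t\cosh\kappa=1$). For given
$t$ and $U$, it applies when $\mu$ is sufficiently negative (choose $\kappa=1$).
\item Let $v_0=\lambda w$, where $w$ is unbounded below and $\PP(w\geqslant s)\geqslant s^{-1/8}$ for large
$s$. Letting $\kappa\to\infty$ shows that $\zeta\leqslant1/8$. The condensate is therefore of type III for
all $t,U,\mu$ and every $\lambda>0$.
\item Let $v_0$ be uniform on $[-\Delta,\Delta]$, with $\Delta$ large. At $\mu=0$ the condensate is of type
III (choose $4t+2t\cosh\kappa=\Delta/2$). At $\mu\geqslant3\Delta+h_*$ the zero mode is macroscopically
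occupied.
\end{enumerate}

We shall use two more notations. The operator $S_x$ is defined by $S_x\delta_n=\delta_{n-e_x}$ if
$n_x\geqslant1$, and $S_x\delta_n=0$ otherwise. It has norm one, and its matrix elements are bounded by
those of $a_x$. For a real function $G$ of the configuration, the eigenvalue equation gives
\begin{equation}\label{Dir}
\mathcal D(G):=(G\Psi,(H-E)G\Psi)=\frac12\sum_{n,n'}T(n,n')\Psi(n)\Psi(n')\big(G(n)-G(n')\big)^2.
\end{equation}
Unless stated otherwise, the positive constants $c$ and $C$ depend only on $t$ and $U$.

\section{Coherence, localization and the type of the condensate}\label{S3}

\subsection{Local estimates}\label{local}

By a \emph{variant} of $H$ we mean an operator obtained from it by replacing the hopping on each bond by
some $t_{xy}\in[t/2,3t]$, replacing the source at each site by some $\eta_x\in[\eta,3\eta]$, and lowering
each $h_x$ by at most one. The three lemmas of this subsection hold for the non-negative ground state
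of any variant, with uniform constants. In the first two, $h_x$ denotes the modified value.

\begin{lemma}\label{moments}
For every site $x$ we have $U\rho_x\geqslant h_x$ and
\begin{align}
U\langle n_x(n_x-1)\rangle&\leqslant h_x\rho_x+\sum_{|y-x|=1}t_{xy}\sqrt{\rho_x\rho_y}+\eta_x\sqrt{\rho_x},
\label{second}\\
\rho_x&\leqslant C\max_y\,2^{-|x-y|}(1+h_y^+).\label{rho}
\end{align}
In particular, $\langle n_x^2\rangle\leqslant C(1+\max_{|y-x|\leqslant1}\rho_y)^2$.
\end{lemma}
\proof Use the unit vector $S_x^*\Psi$ as a trial state. Adding a particle at $x$ changes $H_0$ by
$Un_x-h_x$ and does not decrease any matrix element of $T$. Since $\Psi\geqslant0$, this gives
$U\rho_x-h_x\geqslant0$. Next,
\begin{equation*}
0\leqslant\langle a_x^*[H,a_x]\rangle
=-U\langle n_x(n_x-1)\rangle+h_x\rho_x+\sum_yt_{xy}\gamma(x,y)+\eta_x\langle a_x^*\rangle,
\end{equation*}
and (\ref{second}) follows from the Schwarz inequality. If $\rho_x\geqslant1$, we insert
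$\langle n_x(n_x-1)\rangle\geqslant\rho_x^2-\rho_x$ and divide by $\rho_x$. Hence, in all cases,
\begin{equation*}
\rho_x\leqslant C(1+h_x^+)+C\max_{|y-x|=1}\sqrt{\rho_y}\leqslant C'(1+h_x^+)+\frac14\max_{|y-x|=1}\rho_y.
\end{equation*}
Iteration gives (\ref{rho}). The last assertion is (\ref{second}) combined with $h_x\leqslant U\rho_x$.
\qed

A \emph{move} $b$ is a map $n\mapsto n^b$, defined when $n_u\geqslant1$, which transfers one particle
from a site $u$ to a neighbouring site $w$. When $\eta>0$, the removal of a particle from $u$ also counts
as a move, and we then put $w=u$. The next lemma shows that a move rarely makes $\Psi$ much smaller.

\begin{lemma}\label{harnack}
For every move $b$, summing over the support of $\Psi$,
\begin{equation*}
\sum_{n:\,n_u\geqslant1}T(n,n^b)\,\frac{\Psi(n)^3}{\Psi(n^b)}
\leqslant C\Big(1+|h_u|+|h_w|+\max_{|y-u|\leqslant2}\rho_y\Big).
\end{equation*}
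\end{lemma}
\proof For $j\geqslant1$ let $P_j$ be the indicator of $n_u=j$, and let $P:=\sum_{j\geqslant1}P_j$. Let
$\Phi_j=G_j\Psi$ be the image of $P_j\Psi$ under $\delta_n\mapsto\delta_{n^b}$. If $n_u=j$, then $G_j(n)=0$
and $G_j(n^b)=\Psi(n)/\Psi(n^b)$. By (\ref{Dir}), the sum to be estimated is at most
$\sum_j(\Phi_j,(H-E)\Phi_j)$.

Write $T=T'+T''$, where $T'$ contains the terms which involve $u$ or $w$. We have
$(\Phi_j,T'\Phi_j)\geqslant0$, and $T''$ commutes with $P_j$ and with the move. With $H_0^b(n):=H_0(n^b)$,
the eigenvalue equation therefore gives
\begin{equation*}
\sum_j(\Phi_j,(H-E)\Phi_j)\leqslant\langle P(H_0^b-T''-E)\rangle
=\langle P(H_0^b-H_0)\rangle+\langle PT'\rangle.
\end{equation*}
Finally, $H_0^b-H_0\leqslant Un_w+|h_u|+|h_w|$, and
$\langle PT'\rangle\leqslant\langle T'\rangle\leqslant C(1+\max_{|y-u|\leqslant2}\rho_y)$. \qed

Given $h\geqslant1$, we call a site $x$ \emph{$h$-deep} if the potential of $H$ satisfies
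\begin{equation}\label{deep}
h_x\geqslant h\qquad\text{and}\qquad h_y\leqslant2h(1+|x-y|)\quad\text{for all }y.
\end{equation}

\begin{lemma}\label{kinetic}
Let $h$ be large enough, depending on $t$ and $U$, and let $x$ be $h$-deep. Then $\rho_x\geqslant ch$ and
$\rho_y\leqslant Ch(1+|x-y|)$ for all $y$. If $x'$ is an $h$-deep neighbour of $x$, then
$\gamma(x,x')\geqslant ch$.
\end{lemma}
\proof The bounds on the density follow from Lemma \ref{moments}. With $\bar n:=h_x/U$, (\ref{second})
gives $\langle n_x^2\rangle\leqslant\bar n\rho_x+Ch$. Since $\rho_x\geqslant\bar n$, we obtain
$\langle(n_x-\bar n)^2\rangle\leqslant Ch$. By Chebyshev's inequality, $n_x$ and $n_{x'}$ both exceed
$h/2U$ with $\Psi^2$-probability at least $1/2$. For the move $b$ from $x$ to $x'$ we thus have
$\sum_nT(n,n^b)\Psi(n)^2\geqslant ch$. By the Schwarz inequality and Lemma \ref{harnack},
\begin{equation*}
(ch)^2\leqslant\sum_nT(n,n^b)\Psi(n)\Psi(n^b)\ \sum_nT(n,n^b)\frac{\Psi(n)^3}{\Psi(n^b)}
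\leqslant t_{xx'}\gamma(x,x')\,Ch. \qquad\square
\end{equation*}

\subsection{Coherent planes and generalized condensation}

We return to the ground state of $H$ itself. A \emph{plane} is a set $\{x:x_\alpha=i\}$ with
$\alpha\in\{1,2,3\}$.

\begin{definition}\label{coh}
A family consisting of one plane, or of two distinct parallel planes, is called coherent if, for every
choice of two sites $x,x'$ with $0<|x-x'|\leqslant L/50$ in each of its planes,
\begin{equation*}
\Big\langle\prod_{\mathrm{planes}}S_x^*S_{x'}\Big\rangle\geqslant0.9 .
\end{equation*}
\end{definition}

\begin{theorem}\label{coherence}
There is $h_*=h_*(t,U)$ such that, for all $h\geqslant h_*$, $L\geqslant50$ and $\eta\in[0,1]$, every such
family whose sites are all $h$-deep is coherent.
\end{theorem}

This is proved in Section \ref{S4}. Coherence within the layers is transferred to coherence between
them by the following lemma. Its constant $3$ does not depend on what lies between the layers.

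\begin{lemma}\label{locking}
Let $w_0,\dots,w_\ell$ be a nearest-neighbour path whose ends lie in different layers, and let
$O:=S_{w_\ell}^*S_{w_0}$. Alternatively, if $\eta>0$, let the path consist of $w_0$ alone, and let
$O:=S_{w_0}$. Suppose that $|h_w|\leqslant K$ on the path and that $\rho_w\leqslant K$ within distance $2$
of it. Let $X:=L^{-2}\sum_zO_z$ be the average of $O$ over the translations $z$ parallel to the layers.
Then
\begin{equation*}
\langle X^*X\rangle\leqslant3\langle O\rangle+o(1)\qquad(L\to\infty),
\end{equation*}
where the error term depends only on $L,\ell,K,t,U,\eta$.
\end{lemma}
\proof In this proof constants may depend on $\ell$, $K$ and $\eta$. Put $F:=X\Psi/\Psi\geqslant0$. Then
$\langle F\rangle=\langle O\rangle$ and $\langle F^2\rangle=\langle X^*X\rangle$. Since $\|X\|\leqslant1$, the
bound on second moments in Lemma \ref{moments} gives
\begin{equation*}
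\mathcal D(F)=(X\Psi,[H,X]\Psi)\leqslant\|[H,O]\Psi\|\leqslant C.
\end{equation*}
Let $G:=\min\{1,(F-2)^+\}$, so that $\mathcal D(G)\leqslant\mathcal D(F)\leqslant C$ by (\ref{Dir}). We claim that
\begin{equation}\label{comm}
\|[X,G]\Psi\|=o(1).
\end{equation}

The operator $O_z$ annihilates $\delta_n$ if $n_{w_0+z}=0$. Otherwise it maps $\delta_n$ to
$\delta_{n^{(\ell)}}$, where $n=n^{(0)},n^{(1)},\dots,n^{(\ell)}$ is a chain of moves along the translated
path. (In the second case there is one move, and we put $\ell=1$.) Each map $n\mapsto n^{(j)}$ is
injective. By convexity,
\begin{equation}\label{chain}
\|[X,G]\Psi\|^2\leqslant L^{-2}\sum_z\ \sum_{n:\,n_{w_0+z}\geqslant1}\Psi(n)^2\big(G(n)-G(n^{(\ell)})\big)^2.
\end{equation}
Fix $z$ and let $\delta,\delta'>0$. By Lemma \ref{harnack} and Markov's inequality, the set of $n$ with
\begin{equation*}
\Psi(n^{(j)})\geqslant\delta\,\Psi(n),\qquad\Psi(n^{(j+1)})<\delta'\,\Psi(n^{(j)})
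\end{equation*}
has $\Psi^2$-probability at most $C\delta'\delta^{-2}$. By induction on $j$, for every $\varepsilon>0$ there
is therefore a $\delta>0$, independent of $L$ and $z$, such that $\Psi(n^{(j)})\geqslant\delta\Psi(n)$ for all
$j$, outside a set of probability $\varepsilon$. The exceptional sets contribute at most $\varepsilon$ to
(\ref{chain}). The remaining configurations contribute at most
\begin{equation*}
\frac{\ell}{\delta^2L^2}\sum_{j<\ell}\sum_z\sum_n\Psi(n^{(j)})\Psi(n^{(j+1)})
\big(G(n^{(j)})-G(n^{(j+1)})\big)^2\leqslant\frac{C\,\mathcal D(G)}{\delta^2L^2},
\end{equation*}
because for fixed $j$ the pairs $(z,n)$ give distinct terms of (\ref{Dir}). This proves (\ref{comm}).

It follows that
\begin{equation*}
\|GF\Psi\|=\|GX\Psi\|\leqslant\|XG\Psi\|+o(1)\leqslant\|G\Psi\|+o(1).
\end{equation*}
On the other hand $GF\geqslant2G$, so that $\|GF\Psi\|=o(1)$. The lemma now follows from
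$F^2\leqslant3F+G^2F^2$. \qed

\noindent\textbf{Proof of Theorem \ref{main}(a):}
Choose $h\geqslant h_*$ with $\PP(h\leqslant\mu-v_0\leqslant2h)>0$. Call $i\in\ZZ$ \emph{good} if
$\mu-v_i\geqslant h$ and $\mu-v_j\leqslant h(2+|j-i|)$ for all $j\in\ZZ$. By independence and the moment
assumption, this event has a probability $g>0$. By the ergodic theorem, the good integers have density
$g$. If $i$ is good and $|i|\leqslant L/6$, then the distance from $i$ to $j$ on the circle is at least
$|j-i|/2$, so that all sites of the layer $i$ are $h$-deep.

Let $O$ be as in Lemma \ref{locking}, with the ends of the path in such layers. All terms of
$\langle X^*X\rangle=L^{-2}\sum_z\langle O^*O_z\rangle$ are non-negative. By Theorem \ref{coherence}, those
with $0<|z|\leqslant L/50$ are at least $0.9$. Hence $\langle X^*X\rangle\geqslant10^{-3}$ for large $L$.
Lemma \ref{kinetic} bounds the density near the path, and Lemma \ref{locking} yields
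\begin{equation}\label{O}
\langle O\rangle\geqslant10^{-4}
\end{equation}
as soon as $L$ exceeds a threshold. This threshold depends only on $t,U,h,\eta$, on the length of the
path, and on a bound for $|h_w|$ along it.

For $\eta>0$ and $O=S_x$, this gives $\langle a_x\rangle\geqslant10^{-4}$ on all good layers with
$|i|\leqslant L/6$. Since $\langle a_x\rangle\geqslant0$ everywhere, the inner limit in (\ref{SSB}) is at least
$10^{-4}g/3$ for every $\eta\in(0,1]$.

Now let $\eta=0$. The bound on $\gamma(x,y)$ follows from (\ref{O}) if $x$ and $y$ lie in different good
layers. If they lie in the same good layer, it follows from Theorem \ref{coherence}, which also gives
$\|\gamma\|\geqslant cL^2$.

It remains to prove (\ref{gBEC}). By (\ref{rho}) and the law of large numbers,
$\bar\rho:=\limsup_LN/V$ is finite. Let $Q:=\{0,\dots,R-1\}^3$ and
$\chi(q):=R^{-3}\sum_{x\in Q}e^{iq\cdot x}$. Then $|\chi(q)|\leqslant\min\{1,C/(R|q|)\}$, and
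\begin{equation}\label{fejer}
\frac1V\sum_q|\chi(q)|^2\nu(q)=\frac1{VR^6}\sum_{w\in\Lambda}\ \sum_{x,y\in w+Q}\gamma(x,y).
\end{equation}
Let $m_i$ be the number of good integers in $[i,i+R)$ if $|\mu-v_j|\leqslant K$ throughout this interval,
and let $m_i:=0$ otherwise. By (\ref{O}), for $L$ large and $|w_1|\leqslant L/7$, the inner sum in
(\ref{fejer}) is at least $10^{-4}R^4m_{w_1}(m_{w_1}-1)$. We let $L\to\infty$, using the ergodic theorem,
and then $K\to\infty$, using Jensen's inequality. The result is
\begin{equation*}
\liminf_{L\to\infty}\frac1V\sum_{|q|\leqslant\delta}\nu(q)
\geqslant\frac27\,10^{-4}\Big(g^2-\frac1R\Big)-\frac{C\bar\rho}{R^2\delta^2}.
\end{equation*}
Letting $R\to\infty$ gives a positive lower bound which does not depend on $\delta$. \qed

\noindent\textbf{Proof of Theorem \ref{main}(c):}
Every site is $h$-deep with $h=\mu-\Delta$. Let $0<|x-y|\leqslant L/50$ and $w:=(y_1,x_2,x_3)$. Each of the
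pairs $x,w$ and $w,y$ lies in a plane. If $w$ equals $x$ or $y$, then $\gamma(x,y)\geqslant0.9$ by Theorem
\ref{coherence}. Otherwise that theorem gives
\begin{equation*}
\|S_x\Psi+S_y\Psi\|\geqslant(S_x\Psi+S_y\Psi,S_w\Psi)\geqslant1.8,
\end{equation*}
and so $\gamma(x,y)\geqslant(S_x\Psi,S_y\Psi)\geqslant0.6$. Summing over $x$ and $y$ proves the claim. \qed

\subsection{A criterion for type III}

Let $\eta=0$. A \emph{slab} $A$ is a union of consecutive layers, and $N_A:=\sum_{x\in A}n_x$. By the
moment assumption and the Borel-Cantelli lemma, almost surely $1+\max_xh_x^+\leqslant L^{o(1)}$. Hence, by
Lemma \ref{moments},
\begin{equation}\label{subpoly}
\max_x\langle n_x^2\rangle\leqslant L^{o(1)}.
\end{equation}
Suppose that $x\in A$ and $y\notin A$. Then $a_x^*a_y=[N_A-\langle N_A\rangle,a_x^*a_y]$, and the Schwarz
inequality gives
\begin{equation*}
\gamma(x,y)\leqslant\Var(N_A)^{1/2}\big(\|a_x^*a_y\Psi\|+\|a_y^*a_x\Psi\|\big)
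\leqslant\Var(N_A)^{1/2}L^{o(1)}.
\end{equation*}
For arbitrary $x$ and $y$ we have $\gamma(x,y)\leqslant L^{o(1)}$. This suggests the following definition.

\begin{definition}\label{loc}
The particle number is localized with exponents $\beta<1$ and $\beta'>0$ if, for all large $L$, the torus
can be partitioned into slabs $A$ of thickness at most $4L^\beta$ with
$\max_A\Var(N_A)\leqslant L^{-2\beta'+o(1)}$.
\end{definition}

Since $\|\gamma\|\leqslant\max_x\sum_y\gamma(x,y)$, the preceding argument proves the following.

\begin{theorem}\label{criterion}
If (\ref{subpoly}) holds and the particle number is localized with exponents $\beta$ and $\beta'$, then
$\|\gamma\|\leqslant L^{2+\beta+o(1)}+L^{3-\beta'+o(1)}$.
\end{theorem}

\section{Proof of the coherence condition}\label{S4}

\subsection{Integer currents in three dimensions}

This subsection does not refer to the Bose gas, and its constants are absolute. Let $\mathcal G$ be a
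finite graph with oriented edges. A \emph{current} $k$ is a function on the edges, and $\dv k$ is its net
outflow at each node. We suppose that $\mathcal G$ contains one ball, or two disjoint balls, of the
lattice $\ZZ^3$. Each ball has two marked nodes $u\neq u'$, its centre is $u$, and its radius is
$20|u-u'|$. We put $\sigma:=\sum_{\rm balls}(\delta_u-\delta_{u'})$.

An \emph{environment} $\mathcal R$ specifies, possibly among other data, a real number $b_e$ and a finite
interval $I_e\subset\ZZ$ for each edge, and an integer function $f$ on the nodes. For
$\sigma'\in\{0,\pm\sigma\}$ let
\begin{equation}\label{Z}
Z_{\sigma'}(\mathcal R):=\sum_{k:\ k_e\in I_e\ \forall e,\ \ \dv k=f+\sigma'}e^{b\cdot k}.
\end{equation}
We consider a random pair $(\mathcal R,k)$ such that, given $\mathcal R$, the law of $k$ is proportional to
the summands of $Z_0(\mathcal R)$. Given $M\geqslant4$, an edge is \emph{tight} if
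$\mathrm{dist}(k_e,\ZZ\setminus I_e)\leqslant4M$.

\begin{proposition}\label{currents}
There are $M\geqslant4$ and $\varepsilon>0$ with the following property. If
\begin{equation}\label{peierls}
\mathbf P(\text{all edges of }\Sigma\text{ are tight})\leqslant\varepsilon^{|\Sigma|}
\end{equation}
for every set $\Sigma$ of edges in the balls, then $\mathbf E\big[(Z_\sigma+Z_{-\sigma})/Z_0\big]\geqslant1.8$.
\end{proposition}

\proof \emph{Step 1: real currents.} Let $p$ run over the oriented faces (plaquettes) of the unit cubes
contained in the balls, and let $\partial p$ be the unit current around $p$. Given $\mathcal R$, draw
variables $\vartheta_p\in[0,1)$, independent of each other and of $k$, with densities proportional to
$\exp(\vartheta_p\,b\cdot\partial p)$. Put
\begin{equation*}
\tilde k:=k+\partial\vartheta,\qquad\partial\vartheta:=\sum_p\vartheta_p\,\partial p.
\end{equation*}
Then $\dv\tilde k=\dv k$ and $|\tilde k_e-k_e|\leqslant4$. The map
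$(k,\vartheta)\mapsto\mathbf x:=(\tilde k,\vartheta)$ is a bijection onto the abelian group $\mathbb G$ of
pairs consisting of a real current $\tilde k$ and an $\RR/\ZZ$-valued function $\vartheta$ with
$\tilde k\equiv\partial\vartheta$ modulo one. It carries the product of counting and Lebesgue measure to
a Haar measure $\ud\mathbf x$. The weight $e^{b\cdot k}$ becomes $e^{b\cdot\tilde k}$.

Next let $s_e:=\tilde k_e+M\omega_e$, where the $\omega_e$ are independent of each other and of everything
else, with density $\varphi(\omega)$ proportional to $((1-\omega^2)^+)^4$. Call $e$ \emph{bad} if
$[s_e-2M,s_e+2M]\cap\ZZ\not\subset I_e$. This is determined by $(\mathcal R,s)$. Since
$|k_e-s_e|\leqslant2M$, every bad edge is tight, and on the other edges the constraint $k_e\in I_e$ is
automatic. Therefore, with a factor $c(\mathcal R)$ which does not depend on $\sigma'$,
\begin{equation}\label{Zs}
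Z_{\sigma'}=c(\mathcal R)\int\ud s\int_{\dv\tilde k=f+\sigma'}\mathfrak p_s(\mathbf x)
\prod_{e\ \mathrm{bad}}\mathbf 1(k_e\in I_e)\,\ud\mathbf x,
\end{equation}
where
\begin{equation*}
\mathfrak p_s(\mathbf x):=e^{b\cdot\tilde k}\prod_e\varphi\Big(\frac{s_e-\tilde k_e}M\Big).
\end{equation*}
For $\sigma'=0$, the normalized integrand is the conditional law of $(s,\mathbf x)$ given $\mathcal R$. The
indicators in (\ref{Zs}) are invariant under translation by $\mathbf a=(a,\xi)\in\mathbb G$, provided that
\begin{equation}\label{adm}
a_e=0\ \text{ for every bad edge }e,\qquad\xi_p=0\ \text{ for every }p\text{ containing a bad edge.}
\end{equation}
We shall construct such an $\mathbf a$, depending only on $(\mathcal R,s)$, with $\dv a=\sigma$. We work in
one ball. If there are two, the results are added.

\emph{Step 2: contraction of the defects.} Put $r:=|u-u'|$ and
$\mathsf d(\cdot):=\mathrm{dist}(\cdot,\{u,u'\})$. For an edge we use the distance of its midpoint. A unit cube
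is bad if it contains a bad edge. Bad cubes which share a face belong to the same \emph{cluster}. For the
centre $c$ of a bad cube, let $\Phi(c)$ be the centre of one cube of its cluster, chosen once for the
whole cluster. For the other centres put $\Phi(c):=c$.

If $|\Phi(c)-c|\geqslant j\geqslant1$, there is a self-avoiding chain of $\lceil j\rceil$ bad cubes starting at
$c$. A cube has six neighbours and twelve edges, and an edge lies in four cubes. So (\ref{peierls})
gives, for small $\varepsilon$,
\begin{equation}\label{tail}
\mathbf P\big(|\Phi(c)-c|\geqslant j\big)\leqslant(72\,\varepsilon^{1/4})^{j}.
\end{equation}
Let $\mathcal A$ be the event that $|\Phi(c)-c|\leqslant\mathsf d(c)/10$ for all $c$. Summing (\ref{tail}) over
$c$ shows that $\mathbf P(\mathcal A)\to1$ as $\varepsilon\to0$, uniformly in $r$. We fix $\varepsilon$ so small
that $72\varepsilon^{1/4}\leqslant1/2$ and that $\mathcal A$ holds in all the balls with probability at least
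$0.98$. We construct $\mathbf a$ on this event.

\emph{Step 3: the flow.} Choose points $\hat u$ and $\hat u'$ within distance $1/10$ of $u$ and $u'$, in
general position with respect to the centres of the cubes. Let $o$ be uniformly distributed in the ball
of radius $r/4$ around $(u+u')/2$. Let $\Gamma_o$ be the broken line from $\hat u$ through $o$ to
$\hat u'$. Let $\Theta_o$ be the triangle with boundary $\Gamma_o-[\hat u,\hat u']$. We write
$\mathrm{int}(\cdot,\cdot)$ for the signed intersection number of a polygonal curve with a polyhedral
surface. Degenerate simplices count as zero.

A plaquette $p$ is crossed by the segment from a centre $c$ to a centre $c'$. An edge $e$ is encircled by
four centres $c_1,\dots,c_4$. We use the right-hand rule for both orientations. Let $\Delta_e$ be the sum
of the triangles $(\Phi c_1,\Phi c_2,\Phi c_3)$ and $(\Phi c_1,\Phi c_3,\Phi c_4)$. Define
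\begin{equation*}
\xi_p:=\mathsf E_o\,\mathrm{int}\big([\Phi c,\Phi c'],\Theta_o\big),\qquad
a_e:=\mathsf E_o\,\mathrm{int}(\Gamma_o,\Delta_e),
\end{equation*}
where $\mathsf E_o$ is the average over $o$. The triangle $\Theta_o$ lies within distance $2r$ of $u$. On
$\mathcal A$, both quantities therefore vanish where $\mathsf d\geqslant10r$, and we extend them by zero to the
rest of $\mathcal G$. They have the following properties.

(i) By the symmetry of the linking number,
\begin{equation*}
(\partial\xi)_e=\mathsf E_o\,\mathrm{int}(\partial\Delta_e,\Theta_o)
=\mathsf E_o\,\mathrm{int}(\partial\Theta_o,\Delta_e)=a_e-\mathrm{int}([\hat u,\hat u'],\Delta_e).
\end{equation*}
The last term is an integer, so that $\mathbf a\in\mathbb G$.

(ii) The four cubes around a bad edge lie in one cluster, and $\Phi$ takes the same value at their
centres. This gives (\ref{adm}).

(iii) The surfaces $\Delta_e$ of the six edges at a node $w$, oriented outwards, form a closed surface.
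Thus $\dv a(w)$ is the winding number of this surface around $\hat u$, minus its winding number around
$\hat u'$. If $\mathsf d(w)\leqslant8$, then on $\mathcal A$ the eight centres around $w$ are fixed by $\Phi$,
and the surface is the boundary of the unit cube centred at $w$. If $\mathsf d(w)>8$, the surface lies within
distance $1+\mathsf d(w)/10$ of $w$, and both winding numbers vanish. Hence $\dv a=\delta_u-\delta_{u'}$.

(iv) The surface $\Delta_e$ lies within distance $R_e:=1+\max_i|\Phi(c_i)-c_i|$ of the midpoint of $e$. The
directions of $o-\hat u$ and $o-\hat u'$ have bounded densities on the sphere, and the intersection number
is at most $4$ in modulus. Hence $|a_e|\leqslant CR_e^2/\mathsf d(e)^2$.

\emph{Step 4: the cost of the translation.} Put $Y_e:=(1-|\omega_e|)^{-2}$ and
$J:=M^{-2}\sum_eY_ea_e^2$. We have $\mathbf EY_e^2\leqslant C$, and $\mathbf ER_e^8\leqslant C$ by (\ref{tail}). By
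(iv) and the Schwarz inequality,
\begin{equation*}
\mathbf E[J\mathbf 1_{\mathcal A}]\leqslant CM^{-2}\sum_e\mathsf d(e)^{-4}\leqslant CM^{-2}.
\end{equation*}
We fix $M$ so large that the event $\mathcal B:=\mathcal A\cap\{J\leqslant10^{-3}\}$ has probability at least
$0.95$. On $\mathcal B$ we have $|a_e|/M\leqslant(1-|\omega_e|)/2$ for all $e$. Within this distance of
$\omega_e$, the second derivative of $\log\varphi$ is at least $-32Y_e$. In the product of the two
translates the factors $e^{\pm b\cdot a}$ cancel, so that
\begin{equation*}
\mathfrak p_s(\mathbf x+\mathbf a)+\mathfrak p_s(\mathbf x-\mathbf a)
\geqslant2\sqrt{\mathfrak p_s(\mathbf x+\mathbf a)\,\mathfrak p_s(\mathbf x-\mathbf a)}
\geqslant2e^{-16J}\,\mathfrak p_s(\mathbf x).
\end{equation*}
In the formula (\ref{Zs}) for $Z_{\pm\sigma}$ we keep only those $s$ for which $\mathcal A$ holds, and we
translate $\mathbf x$ by $\pm\mathbf a$. This gives
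\begin{equation*}
\mathbf E\big[(Z_\sigma+Z_{-\sigma})/Z_0\big]\geqslant2\,\mathbf E\big[e^{-16J}\mathbf 1_{\mathcal B}\big]\geqslant1.8.
\qquad\square
\end{equation*}

\subsection{Trajectories in deep planes}

Let $\Pi$ be the union of the planes in Theorem \ref{coherence}, and let $0<\tau\leqslant1$. We expand
$1=(\Psi,e^{-L\tau(H-E)}\Psi)$ in powers of $T$. This defines a probability measure $\mathbf P$ on
right-continuous step functions $n(s)$, $0\leqslant s\leqslant L\tau$, with density
\begin{equation}\label{dyson}
e^{L\tau E}\,\Psi(n(0))\,\Psi(n(L\tau))\,e^{-\int H_0(n(s))\,\ud s}
\prod_{\text{events}}T\big(n(s-),n(s)\big)\,\ud s .
\end{equation}
An \emph{event} is a hop along a bond or, if $\eta>0$, the creation or annihilation of a particle. Its
amplitude is $t$ or $\eta$, multiplied by $\max\{n_x(s-),n_x(s)\}^{1/2}$ for each site $x$ involved.

A \emph{node} is a pair $(x,j)$ with $x\in\Pi$ and $0\leqslant j<L$. It represents the site $x$ during the
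time window $[j\tau,(j+1)\tau)$. Let $\mathrm e_1$ and $\mathrm e_2$ be the positive unit vectors parallel to the
planes. We call a node \emph{regular} if, during its window,
\begin{enumerate}
\item[(R1)] at most $C_1\tau h$ events involve $x$;
\item[(R2)] $\int n_x(s)\,\ud s\geqslant c_1\tau h$;
\item[(R3)] for each $\alpha=1,2$ there are at least $c_1\tau h$ hops from $x$ to $x+\mathrm e_\alpha$.
\end{enumerate}

\begin{lemma}\label{regular}
There are $c_1,C_1,c>0$, depending only on $t$ and $U$, such that for large $h$ and every set $\Sigma$ of
nodes,
\begin{equation*}
\mathbf P(\text{no node of }\Sigma\text{ is regular})\leqslant(4e^{-c\tau h})^{|\Sigma|}.
\end{equation*}
\end{lemma}
\proof There are four conditions. If no node of $\Sigma$ is regular, one of the conditions fails on a
subset $\Sigma'$ containing at least a quarter of the nodes. It therefore suffices to bound the
probability that a given condition fails throughout a given set $\Sigma'$ by $e^{-c\tau h|\Sigma'|}$. Let
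$\Sigma'_j:=\{x:(x,j)\in\Sigma'\}$. We define operators $H_j$ and a random variable $W$ as follows.

For (R1), multiply by $e$ every term of $T$ which involves a site of $\Sigma'_j$. Let $W$ be the number of
events which involve a node of $\Sigma'$.

For (R2), put $H_j:=H+\sum_{x\in\Sigma'_j}n_x$. Let $-W$ be the sum over $\Sigma'$ of the integrals in (R2).

For (R3), multiply by $e^{-1}$ the terms $ta^*_{x+\mathrm e_\alpha}a_x$ with $x\in\Sigma'_j$. Let $-W$ be the
total number of the corresponding hops.

In each case the self-adjoint part $H_j'$ of $H_j$ is a variant of $H$ in the sense of Subsection
\ref{local}. Let $E_j$ be its lowest eigenvalue. Then $\|e^{-\tau H_j}\|\leqslant e^{-\tau E_j}$, and so
\begin{equation*}
\mathbf Ee^{W}=\Big(\Psi,\prod_je^{-\tau(H_j-E)}\Psi\Big)\leqslant\exp\Big(-\tau\sum_j(E_j-E)\Big),
\end{equation*}
where the product is ordered in time. By the variational principle, $E_j-E$ is at least the expectation
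of $H_j'-H$ in the ground state of $H_j'$. Lemma \ref{kinetic} then gives $E_j-E\geqslant-Ch|\Sigma'_j|$ in the
first case, and $E_j-E\geqslant ch|\Sigma'_j|$ in the other two. An event involves at most two nodes. The
required bounds therefore follow from Markov's inequality, if $C_1$ is large and $c_1$ is small. \qed

\subsection{Reduction to integer currents}

Let $M$ and $\varepsilon$ be given by Proposition \ref{currents}. We shall choose, in this order, a large
integer $m$, a large $K$, a small $\tau\leqslant c_1/4C_1$ and a large $h_*$. We put $K_1:=2C_1K+m$.

The graph $\mathcal G$ has the nodes $(x,j)$. Its \emph{spatial} edges go from $(x,j)$ to
$(x+\mathrm e_\alpha,j)$, and its \emph{temporal} edges go from $(x,j-1)$ to $(x,j)$. For the sites $x,x'$ in
Definition \ref{coh} we take $u=(x,j_0)$ and $u'=(x',j_0)$, where $j_0:=\lfloor L/2\rfloor$. Since
$20|x-x'|\leqslant0.4L$, the required balls of $\ZZ^3$ are contained in $\mathcal G$, and they do not meet
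$\{j=0\}$. We now reveal information about the trajectory in four stages, using independent auxiliary
random variables. The environment $\mathcal R$ consists of everything that is revealed.

\emph{Stage 1.} Each hop from $x\in\Pi$ to $x+\mathrm e_\alpha$ is declared \emph{active} with probability
$K/\tau h$. On a spatial edge, let $k_e$ be the number of active hops. On the temporal edge entering
$(x,j)$, let $k_e:=n_x(j\tau)$. Reveal $n(0)$, $n(L\tau)$ and all events which are not active. By the
conservation of particles, this fixes $f:=\dv k$. The unknown data are $k$ and the times of the active
hops. Up to a revealed factor, their density is
\begin{equation*}
\prod_{e\ \mathrm{spatial}}\Big(\frac{tK}{\tau h}\Big)^{k_e}\prod_{(x,j)}W_{x,j},
\end{equation*}
where
\begin{equation*}
W_{x,j}:=e^{-\int(\frac U2n_x(n_x-1)-h_xn_x)\,\ud s}\prod_{\text{events at }x}\max\{n_x(s-),n_x(s)\}^{1/2}.
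\end{equation*}
The integral and the product extend over the window of the node.

\emph{Stage 2.} For each edge, partition $\ZZ$ into intervals of $m$ points, with a uniformly random
offset. Reveal the interval $I_e$ which contains $k_e$.

\emph{Stage 3.} Call a node with $j\geqslant1$ \emph{eligible} if the following three conditions hold. It has
at most $C_1\tau h$ revealed events. The intervals of its four spatial edges lie below $K_1$. The left end
$\bar n$ of the interval of its incoming temporal edge $e_0$ is at least $c_1h/2$.

At an eligible node write $n_x(s)=\bar n(s)+\delta(s)$. Here $\bar n(s)$ is $\bar n$ plus the net number of
particles brought to $x$ by revealed events since the time $j\tau$, and
\begin{equation}\label{delta}
\delta(s)=(k_{e_0}-\bar n)+\sum_{\text{active hops at }x}\pm\mathbf 1(\text{the hop occurs by time }s).
\end{equation}
For \emph{all} currents in the revealed intervals, and all times of the active hops,
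\begin{equation}\label{range}
\bar n(s)\geqslant c_1h/4,\qquad|\delta(s)|\leqslant5K_1.
\end{equation}
In particular $n_x(s)>0$ if $h_*$ is large.

Define $\overline W_{x,j}$ by the following changes in $\log W_{x,j}$. The integral and the contributions of
the revealed events are replaced by their first order Taylor expansions in $\delta$. The contribution of an
active hop at time $s$ is replaced by $\frac12\log\bar n(s)$. By (\ref{range}), the three errors are at most
$C\tau K_1^2$, $C\tau h\,(K_1/h)^2$ and $CK_1^2/h$. Hence
\begin{equation*}
|\log W_{x,j}-\log\overline W_{x,j}|\leqslant\theta:=CK_1^2(\tau+1/h).
\end{equation*}
By (\ref{delta}), $\overline W_{x,j}$ is the product of a revealed factor, an exponential function of
$k_{e_0}$, and one factor for each active hop. The factor of a hop depends only on its edge and its time.

Declare an eligible node \emph{quiet} with probability
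$e^{-\theta}\,\overline W_{x,j}/W_{x,j}\in[e^{-2\theta},1]$, and reveal which nodes are quiet. For every node which
is not quiet, reveal the currents on its edges and the times of its active hops, and replace the
intervals of these edges by $\{k_e\}$. The factors of these nodes are now revealed, and a quiet node carries
the factor $e^{-\theta}\,\overline W_{x,j}$. We integrate over the times of the remaining active hops. The weight of
$k$ is then a product over the edges. It is exponential in $k_e$ on a temporal edge, and it has the form
$\lambda_e^{k_e}/k_e!$ on a remaining spatial edge.

\emph{Stage 4.} Consider a remaining spatial edge, with $I_e=\{k_0,\dots,k_0+m-1\}$. If $k_0\geqslant1$, \emph{keep}
this interval with probability
\begin{equation*}
\frac{k_e!}{k_0!\,(k_0+m)^{k_e-k_0}}\in\Big[1-\frac{m^2}{k_0},\,1\Big].
\end{equation*}
If the interval is not kept, or if $k_0<1$, reveal $k_e$ and replace $I_e$ by $\{k_e\}$. On a kept interval
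the weight is exponential in $k_e$.

Thus the conditional law of $k$ given $\mathcal R$ has the form required in Proposition \ref{currents}.

\begin{lemma}\label{tight}
The parameters $m,K,\tau,h_*$ can be chosen, depending only on $t$ and $U$, so that (\ref{peierls}) holds for
all $h\geqslant h_*$.
\end{lemma}
\proof Let $e$ be an edge in one of the balls, and condition on a trajectory for which both ends of $e$ are
regular. By (R1) and (R2), $n_x(s)\geqslant3c_1h/4$ throughout the windows of these two nodes. Consider the
following requirements on the auxiliary variables.
\begin{enumerate}
\item Every spatial edge at these two nodes has at most $2C_1K$ active hops. If $e$ is spatial, it has at
least $c_1K/2$ active hops.
\item The distance from $k_e$ to the complement of the interval chosen in Stage 2 exceeds $4M$.
\item Both nodes are quiet and, if $e$ is spatial, its interval is kept.
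\end{enumerate}
If they all hold, $e$ is not tight. By (R1), (R3) and Chebyshev's inequality, the first fails with
probability at most $C/K$. The second fails with probability at most $8M/m$. If the first holds and $h_*$ is
large, both nodes are eligible, and $k_0\geqslant c_1K/4$ for spatial $e$ when $K$ is large. The third then
fails with probability at most $4\theta+Cm^2/K$. So the conditional probability that $e$ is tight is at most
\begin{equation*}
\varepsilon':=C\big(M/m+m^2/K+\theta\big).
\end{equation*}
These requirements involve only the auxiliary variables attached to the two nodes and to their edges.
Given the trajectory, they are therefore independent for edges at mutual distance at least $3$.

Any set $\Sigma$ of edges contains such a separated subset $\Sigma'$ with $|\Sigma'|\geqslant c|\Sigma|$. We sum
over the subset of $\Sigma'$ formed by the edges with an irregular end, and over the choice of that end. By
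Lemma \ref{regular},
\begin{equation*}
\mathbf P(\text{all edges of }\Sigma\text{ are tight})\leqslant\big(8e^{-c\tau h}+\varepsilon'\big)^{|\Sigma'|}.
\end{equation*}
The bracket can be made as small as we wish by choosing $m$, $K$, $\tau$ and $h_*$ in this order. \qed

\noindent\textbf{Proof of Theorem \ref{coherence}:}
Let $\mathcal S:=\prod_{\rm planes}S_x^*S_{x'}$ and $s_0:=(j_0+1)\tau$. Then
\begin{equation*}
\langle\mathcal S\rangle=\big(\Psi,e^{-(L\tau-s_0)(H-E)}\,\mathcal S\,e^{-s_0(H-E)}\Psi\big).
\end{equation*}
The expansion of this expression has the density (\ref{dyson}). It is summed over the trajectories in
which, at time $s_0$ and with amplitude one, each $n_x$ increases by one and each $n_{x'}$ decreases by one.
For these trajectories the conservation law reads $\dv k=f+\sigma$.

The four stages merely write the density as a sum of non-negative terms, by rules which apply unchanged to
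these trajectories. Let $\mathcal R$ be an environment with $Z_0(\mathcal R)>0$. Every current in the sum
$Z_\sigma(\mathcal R)$ corresponds to admissible trajectories: the occupation numbers are positive at quiet
nodes by (\ref{range}), and they are prescribed by $\mathcal R$ at all other nodes and outside $\Pi$. The
weight of these trajectories is that of the ordinary trajectories with the same environment, multiplied by
$Z_\sigma/Z_0$. Discarding all other environments, we obtain
\begin{equation*}
\langle\mathcal S\rangle\geqslant\mathbf E[Z_\sigma/Z_0].
\end{equation*}
In the same way, $\langle\mathcal S^*\rangle\geqslant\mathbf E[Z_{-\sigma}/Z_0]$. Since $\Psi$ is real,
$\langle\mathcal S^*\rangle=\langle\mathcal S\rangle$. Lemma \ref{tight} and Proposition \ref{currents} now give
$\langle\mathcal S\rangle\geqslant0.9$. \qed

\section{Proof of the localization condition}\label{S5}

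Throughout this section $\eta=0$. Fix $\zeta'$ with $\zeta<\zeta'<1/7$, and choose $\kappa>0$ such that
\begin{equation*}
\PP(v_0\geqslant\mu+4t+2t\cosh\kappa)\geqslant e^{-\kappa\zeta'}.
\end{equation*}
Let $7<\alpha<1/\zeta'$ and $\alpha\zeta'<\beta<1$.

\begin{lemma}\label{localization}
Almost surely, the particle number is localized with exponents $\beta$ and $\beta'=(\alpha-7)/4$.
\end{lemma}
\proof \emph{Step 1: barriers.} Let $r:=\lceil\alpha\log L/2\kappa\rceil$. A \emph{barrier} is a run of $2r$
consecutive layers on each of which $v_i\geqslant\mu+4t+2t\cosh\kappa$. A given run is a barrier with
probability at least $e^{-2\kappa\zeta'}L^{-\alpha\zeta'}$. Divide $(-L/2,L/2]$ into intervals with lengths
between $L^\beta$ and $2L^\beta$. Each interval contains a number of disjoint runs of order $L^\beta/\log L$.
Since $\beta>\alpha\zeta'$, the Borel-Cantelli lemma shows that, almost surely for large $L$, every interval
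contains a barrier. We select one barrier in each interval and cut the torus between its two middle
layers. The resulting slabs have thickness at most $4L^\beta$.

Number the layers of a barrier from $1$ to $2r$, and let $f_i$ be the value of $\sqrt{\rho_x}$ on the layer
$i$. The left-hand side of (\ref{second}) is non-negative, and four of the neighbours of a site lie in its
own layer. Hence
\begin{equation*}
2f_i\cosh\kappa\leqslant f_{i-1}+f_{i+1}\qquad(1\leqslant i\leqslant2r).
\end{equation*}
By the maximum principle and (\ref{subpoly}),
\begin{equation*}
f_i\leqslant L^{o(1)}\big(e^{-\kappa i}+e^{-\kappa(2r+1-i)}\big).
\end{equation*}
On a bond which crosses a cut, $\gamma(x,y)\leqslant f_rf_{r+1}\leqslant L^{-\alpha+o(1)}$. For each slab $A$,
(\ref{Dir}) therefore gives
\begin{equation}\label{flux}
\mathcal D(N_A)=t\sum_{x\in A,\ y\notin A,\ |x-y|=1}\gamma(x,y)\leqslant L^{2-\alpha+o(1)}.
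\end{equation}

\emph{Step 2: susceptibilities.} For a real function $G$ of the configuration let
\begin{equation*}
\chi(G):=\big\|(H-E)^{-1/2}(G-\langle G\rangle)\Psi\big\|^2.
\end{equation*}
This is computed in the $N$-particle sector, in which $E$ is a simple eigenvalue. Let $N_i$ be the number
of particles in the layer $i$. The Schwarz inequality gives
\begin{equation}\label{unc}
\Var(N_A)^2\leqslant\chi(N_A)\,\mathcal D(N_A),\qquad\chi(N_A)\leqslant L\sum_i\chi(N_i).
\end{equation}

Fix $\epsilon>0$, and let $\Omega_L$ be the event that $v_j\geqslant-L^\epsilon$ for all layers $j$. Almost
surely it occurs for all large $L$. On $\Omega_L$, (\ref{rho}) gives
$0\leqslant\langle N_i\rangle\leqslant CL^{2+\epsilon}$ for large $L$, and only finitely many values of $N$ can occur.
Fix all $v_j$ with $j\neq i$, and regard $E$ as a function of $v_i\in[-L^\epsilon,\infty)$. It is the minimum
of finitely many analytic concave functions. Outside a discrete set, perturbation theory gives
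$E'=\langle N_i\rangle$ and $E''=-2\chi(N_i)$. By concavity,
\begin{equation*}
\int_{-L^\epsilon}^\infty\chi(N_i)\,\ud v_i\leqslant CL^{2+\epsilon}.
\end{equation*}
Since $v_i$ has a bounded density, it follows that
\begin{equation*}
\EE\Big[\mathbf 1_{\Omega_L}\sum_i\chi(N_i)\Big]\leqslant C'L^{3+\epsilon},
\end{equation*}
where $C'$ also depends on this density. By Markov's inequality and the Borel-Cantelli lemma, almost
surely $\sum_i\chi(N_i)\leqslant L^{4+2\epsilon}$ for all large $L$.

As $\epsilon$ is arbitrary, (\ref{flux}) and (\ref{unc}) give $\Var(N_A)^2\leqslant L^{7-\alpha+o(1)}$,
uniformly over the slabs. This is the assertion. \qed

\noindent\textbf{Proof of Theorem \ref{main}(b):}
Take $\alpha:=11/(1+4\zeta')$, which lies in $(7,1/\zeta')$. Then
\begin{equation*}
1-\alpha\zeta'=\frac{\alpha-7}4=\frac{1-7\zeta'}{1+4\zeta'}.
\end{equation*}
We apply Lemma \ref{localization} and Theorem \ref{criterion}. Letting $\beta\downarrow\alpha\zeta'$ and then
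$\zeta'\downarrow\zeta$ along sequences gives (\ref{norm}). \qed

We close with a consequence of (\ref{flux}). A twist of the boundary condition in the direction $x_1$ can
be moved to one of the cuts by a gauge transformation. Using $\Psi$ as a trial state, it costs an energy
of at most $L^{2-\alpha+o(1)}$, whereas in a superfluid the cost would be of order $L$. Thus, under the
hypotheses of (a) and (b), the gas has off-diagonal long-range order across the layers, although its
superfluid density in that direction is zero.

\end{document}
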